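\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{setting}[thm]{Setting}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\rmK}{\mathrm{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fkc}{\mathfrak{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

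\begin{document}

\title[How often the Huneke--Wiegand conjecture fails]{How often the Huneke--Wiegand conjecture fails for numerical semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Huneke--Wiegand conjecture, recently disproved, predicts that an ideal $I$ of a one-dimensional Gorenstein local domain $R$ is principal if $I\otimes_R\Hom_R(I,R)$ is torsionfree. We prove that it holds for all ideals in almost all Gorenstein numerical semigroup rings, and we find the exact exponent of the exceptional set: among the symmetric numerical semigroups with Frobenius number $F$, the proportion of counterexamples is $F^{-1/2+o(1)}$. In almost all of these counterexamples, every ideal violating the conjecture needs at least $(\frac12-o(1))\log_2F$ generators. The same assertions hold for the conjecture of Goto, Takahashi, Taniguchi and Truong over arbitrary numerical semigroup rings.
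\end{abstract}

\maketitle

\section{Introduction}

The tensor product of an ideal with its dual usually has torsion. This paper measures, for numerical semigroup rings, how often there is an ideal for which it has none. The question comes from the following two conjectures.

\begin{conj}[Huneke--Wiegand \cite{HW}]\label{HWC}
Let $R$ be a one-dimensional Gorenstein local domain. An ideal $I$ with $I\otimes_R\Hom_R(I,R)$ torsionfree is principal.
\end{conj}

\begin{conj}[Goto--Takahashi--Taniguchi--Truong \cite{GTTT}]\label{GC}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with canonical module $\rmK_R$, and write $I^\vee=\Hom_R(I,\rmK_R)$. A faithful ideal $I$ with $I\otimes_RI^\vee$ torsionfree is isomorphic to $R$ or to $\rmK_R$.
\end{conj}

\noindent
The two agree for Gorenstein domains. Conjecture \ref{GC} is proved in \cite{GTTT} for multiplicity at most $6$, and for monomial ideals of numerical semigroup rings of multiplicity at most $7$. The same paper gives a non-Gorenstein counterexample. Over numerical semigroup rings, Conjecture \ref{HWC} is known for monomial ideals in multiplicity at most $9$ (\cite{GJO}; see also \cite{H}). It is known for two-generated monomial ideals when the semigroup is a complete intersection (\cite{GL}) or is generated by a generalized arithmetic sequence (\cite{LOP}). In 2026 it was disproved by Christensen, Gerko and Iyengar \cite{CGI} and by Pham \cite{P}. Pham's example is a two-generated ideal of a numerical semigroup ring, and infinitely many such examples are derived from it by gluing in \cite{GJO}. These results do not tell whether the conjectures are usually true or usually false.

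Let $\Bbbk$ be a field, $H$ a numerical semigroup, and $R=\Bbbk[[H]]\subseteq\Bbbk[[t]]$. We call a non-zero ideal $I$ of $R$ \emph{exceptional} if $I\otimes_RI^\vee$ is torsionfree and $I$ is isomorphic to neither $R$ nor $\rmK_R$. We do not assume that $I$ is monomial. We call $H$ \emph{exceptional} if $R$ has such an ideal; this does not depend on $\Bbbk$, as we show in Section 2. Recall that $R$ is Gorenstein if and only if $H$ is symmetric. Our main result is the following.

\begin{thm}\label{main}
The following hold as $F\to\infty$.
\begin{enumerate}[\rm(1)]
\item Among the symmetric numerical semigroups with odd Frobenius number $F$, the proportion of exceptional ones is $F^{-1/2+o(1)}$.
\item Among all numerical semigroups with Frobenius number $F$, the proportion of exceptional ones is $F^{-1/2+o(1)}$.
\end{enumerate}
\end{thm}

\noindent
Thus Conjecture \ref{HWC} holds for almost every Gorenstein numerical semigroup ring. It nevertheless fails for $2^{g/3}g^{-1/2+o(1)}$ of those of genus $g=(F+1)/2$, whose total number is of order $2^{g/3}$. The first conclusion extends to arbitrary semigroups counted by genus.

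\begin{cor}\label{genus}
The proportion of numerical semigroups of genus $g$ whose rings satisfy Conjecture \ref{GC} tends to $1$ as $g\to\infty$.
\end{cor}

Much of the literature concerns two-generated ideals. The next theorem shows that these, and indeed ideals with any bounded number of generators, detect only a vanishing fraction of the exceptional semigroups. We write $\mu(I)$ for the minimal number of generators of $I$.

\begin{thm}\label{gens}
Fix $\varepsilon,C>0$. In either family of Theorem \ref{main}, the proportion of semigroups whose rings have an exceptional ideal $I$ with $\mu(I)\le(\frac12-\varepsilon)\log_2F$ is $O(F^{-C})$. With $\frac12+\varepsilon$ in place of $\frac12-\varepsilon$, the proportion is $F^{-1/2+o(1)}$.
\end{thm}

On the way we obtain a criterion which has no exceptions.

\begin{thm}\label{shallow}
Let $H$ have multiplicity $e$ and Frobenius number $F$. If $F\le2e-2$, or if $H$ is symmetric and $F\le3e-2$, then $H$ is not exceptional.
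\end{thm}

Section 2 reduces the problem to monomial ideals and proves Theorem \ref{shallow}. Section 3 describes a typical semigroup with given Frobenius number and recalls two probabilistic inequalities. The upper bounds and Corollary \ref{genus} are proved in Section 4. The exponent $1/2$ appears there for the following reason. In a typical semigroup, an exceptional ideal and its dual both need about $\frac12\log_2F$ generators or more, and the probability that $k$ suitable generators exist on each side is about $2^{-k}$. Section 5 proves the matching lower bound, and Section 6 illustrates the criteria with known examples. We treat ideals only. Modules of higher rank, and Conjecture \ref{HWC} for complete intersections, are not addressed here.

Throughout, $e$ denotes the multiplicity and $F$ the Frobenius number of $H$; the exponential function is written $\exp$. A \emph{gap} is any integer outside $H$. Intervals consist of integers, and sums of sets are taken elementwise. For a set $A=\{a_1<a_2<\cdots\}$ we put $A_j=\{a_1,\dots,a_j\}$. In asymptotic arguments $F$ is assumed to be sufficiently large.

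\section{Reduction to monomial ideals}

In this section we turn torsionfreeness into additive conditions on $H$. Put $V=\Bbbk[[t]]$.

Up to isomorphism, a non-zero monomial ideal has the form $I_E=\sum_{x\in E}Rt^x$, where $E+H\subseteq E\subseteq\ZZ$ and $\min E=0$. We set
$$L=\max(\ZZ\setminus E),\qquad E'=\{y\in\ZZ\mid L-y\notin E\}.$$
Then $\min E'=0$, $\max(\ZZ\setminus E')=L$, $E''=E$, and $L\notin E+E'$. Since $\rmK_R$ is generated by the $t^x$ with $F-x\notin H$, we have $I_E^\vee\cong I_{E'}$. Let $G\subseteq E$ and $G'\subseteq E'$ be the sets of exponents of the minimal monomial generators. Every element of $E$ less than $e$ lies in $G$, and similarly for $E'$.

For $z\in\ZZ$, let $X_z$ be the graph with vertices $(x,y)\in E\times E'$, $x+y=z$, in which two vertices are adjacent when their first coordinates differ by an element of $H$. Over the graded ring $\Bbbk[H]$, the degree $z$ part of the tensor product has one basis element for each component of $X_z$, and multiplication sends all of them to $t^z$. Passing to the completion, we obtain Leamer's criterion \cite{L}, which is also used in \cite{P}.

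\begin{fact}\label{graph}
The module $I_E\otimes_RI_E^\vee$ is torsionfree if and only if every non-empty $X_z$ is connected.
\end{fact}

The next proof adapts the standard argument that a module without self-extensions has an open orbit.

\begin{prop}\label{monomial}
If $I\ne(0)$ is an ideal of $R$ and $I\otimes_RI^\vee$ is torsionfree, then $I\cong I_E$ for some $E$.
\end{prop}

\begin{proof}
We have $\RHom_R(I,I)\cong\RHom_R(I\otimes_R^{\mathbf L}I^\vee,\rmK_R)$, and the higher Tor modules of $I$ and $I^\vee$ have finite length. Hence $\Ext^1_R(I,I)\cong\Ext^1_R(I\otimes_RI^\vee,\rmK_R)=0$. We may assume $R\neq V$ and $1\in I\subseteq V$. Then $I$ contains $\fkc=t^{F+1}V$, and the map $V=\Hom_R(I,V)\to\Hom_R(I,V/I)$ is surjective.

Suppose first that $\Bbbk$ is algebraically closed. Let $\mathcal X$ be the closed subscheme of a Grassmannian which parametrizes the $R$-submodules of $V/\fkc$ of the same dimension as $I/\fkc$. The unipotent group $U=(1+tV)/(1+\fkc)$ acts on $\mathcal X$. The tangent space at $I$ is $\Hom_R(I/\fkc,V/I)$, and the Lie algebra of $U$ maps onto it by the surjectivity above. Hence the orbit $UI$ is open, and is dense in an irreducible component of $\mathcal X$.

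Let $\mathbb G_m$ act by scaling $t$. The connected group $U\rtimes\mathbb G_m$ preserves that component and permutes the $U$-orbits, so it preserves $UI$. The stabilizer of $I$ therefore maps onto $\mathbb G_m$ and contains a one-dimensional torus. By the conjugacy of maximal tori, $uI$ is $\mathbb G_m$-stable for some $u\in U$. Thus $uI=I_E$ for some $E$.

In general we apply this over the algebraic closure of $\Bbbk$. The conditions $v\in1+tV$ and $vI_E\subseteq I$, read modulo $\fkc$, form a linear system over $\Bbbk$. It is solvable over the algebraic closure, hence over $\Bbbk$. Comparing colengths gives $vI_E=I$.
\end{proof}

By Fact \ref{graph} and Proposition \ref{monomial}, whether $H$ is exceptional is independent of $\Bbbk$. We say that $E$ is exceptional if $I_E$ is; in that case so is $E'$.

\begin{prop}\label{nec}
Suppose that $E$ is exceptional.
\begin{enumerate}[\rm(1)]
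\item The sums $g+g'$ with $(g,g')\in G\times G'$ are distinct, and each $L-g-g'$ is a gap.
\item $\max G+\max G'\le L-e$.
\item $2e-1\le L\le F$. If $H$ is symmetric, then $L\le F-e$.
\item If $x>L-e$ and $x\notin G+H$, then $L-x\in G'$ and $x\ge e+\max G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The vertex $(g,g')$ is isolated in $X_{g+g'}$, so it is the only vertex. The second assertion follows from $L\notin E+E'$.

(2) Let $z=\max G+\max G'$. Both summands are positive, so neither $(z,0)$ nor $(0,z)$ is a vertex of $X_z$. Thus $z\notin E\cup E'$, and $u=L-z$ lies in $E\cap E'$. We have $u\neq0$, because $L\notin E+E'$. If $u<e$, then $u\in G\cap G'$, and $u+0=0+u$ contradicts (1).

(3) Assume $L\le2e-2$. If $e-1\in E$, then $e-1\in G$. Otherwise $L-e+1\in E'$, and so $L-e+1\in G'$. Both contradict (2). The inequality $L\le F$ follows from $H\subseteq E$.

Let $H$ be symmetric. Then $F-L\in H$. Any $x\in E\setminus H$ gives $F=x+(F-x)\in E$, so $L\neq F$ and $F-L\ge e$.

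(4) The element $L-x$ of $E'$ is less than $e$, hence belongs to $G'$. Now use (2).
\end{proof}

Theorem \ref{shallow} follows from Propositions \ref{monomial} and \ref{nec}\,(3).

We also need a sufficient condition. For finite sets $A,B\subseteq\ZZ$, let $Y_z(A,B)$ be the bipartite graph on the disjoint union of $A$ and $B$ in which $a$ and $b$ are adjacent when $z-a-b\in H$.

\begin{lem}\label{suff}
Let $A,B\subseteq[0,e)$ both contain $0$ and have at least two elements. Put $D=\{x\ge e\mid x\notin A+H\}$, and assume the following.
\begin{enumerate}[\rm(a)]
\item $2e-1-B\subseteq D\subseteq[e+\max A,\,2e)$.
\item No two distinct elements of $D$ differ by an element of $A-A$.
\item Every $x\ge e$ outside $2e-1-A$ belongs to $B+H$.
\item For every $z\ge e$, all edges of $Y_z(A,B)$ lie in one component.
\end{enumerate}
Then $E=A+H$ is exceptional and $\mu(I_E)=|A|$.
\end{lem}

\begin{proof}
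We have $G=A$ and $L=2e-1$. The elements of $E'$ below $e$ form the set $2e-1-D$, and the others are the $x\ge e$ outside $2e-1-A$. Hence $G'=2e-1-D\supseteq B$ by (c), and $\max G+\max G'<e$ by (a).

We claim that all edges of $Y_z(G,G')$ lie in one component. For $z<e$ an edge satisfies $g+g'=z$, so there is at most one by (b). Let $z\ge e$ and let $g\in G$ have a neighbor. Then $z-g\in E'$ and $z-g\ge e$, so $g$ has a neighbor in $B$ by (c). The claim now follows from (d).

A vertex $(x,y)$ of $X_z$ with $x\in g+H$ and $y\in g'+H$ yields an edge $(g,g')$ of $Y_z(G,G')$, and $(x,y)$ is connected to $(g,z-g)$. For any edge $(g,g')$, the vertices $(g,z-g)$ and $(z-g',g')$ of $X_z$ are connected. So $X_z$ is connected if it is non-empty, and Fact \ref{graph} applies.
\end{proof}

\section{Numerical semigroups with given Frobenius number}

We treat the two families together. Let $\calS_2(F)$ be the set of all numerical semigroups with Frobenius number $F$, and for odd $F$ let $\calS_3(F)$ be the set of symmetric ones. For $\nu\in\{2,3\}$ put
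$$N=\frac F{\nu-1}-\frac F\nu,$$
so that $N=F/2$ or $F/6$. A member of $\calS_\nu(F)$ is determined by its elements below $F/(\nu-1)$.

We shall use the following observation. Suppose that a set of integers contains exactly one of $x$ and $F-x$ for each $x$. Then it is closed under addition if and only if $F$ is not a sum of three of its elements.

The order of $|\calS_\nu(F)|$ and the concentration of the multiplicity go back to Backelin \cite{B}. We include a proof of the quantitative form that we need. Its last case uses an argument of Sapozhenko \cite{Sa}.

\begin{prop}\label{tail}
We have $2^{N-1}\le|\calS_\nu(F)|=O(2^N)$. There is an absolute constant $\kappa>0$ such that for $d\ge0$ the number of $H\in\calS_\nu(F)$ with $F-\nu e=d$ is $O(2^{N-\kappa d})$.
\end{prop}

\begin{proof}
Every subset of $(F/\nu,F/(\nu-1))$ is the set of positive elements below $F/(\nu-1)$ of some member of $\calS_\nu(F)$. This gives the lower bound. For any $d\in\ZZ$, the number of members with $F-\nu e=d$ is at most $\max(1,2^{N+d/\nu+1})$. It therefore suffices to prove the last assertion for large $d$.

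Put $\delta=1/1000$, and let $j$ be a large constant. Let $e=b_1<\dots<b_j=b$ be the smallest positive elements of $H$, and set $f=F-\nu b$, so that $-3F\le f\le d$. For given $f$ there are at most $(d+|f|)^j$ choices of the $b_i$. Fix them. It remains to choose $H\cap\Omega$, where
$$\Omega=(b,F/(\nu-1)),\qquad|\Omega|\le\max(0,N+f/\nu+1).$$
Write $\Omega^+=(b,F-(\nu-2)b)$. For $\nu=2$ this is $\Omega$, and for $\nu=3$ it is $\Omega\cup(F-\Omega)$.

\emph{Case $f\le-\delta d$.} Here $|\Omega|\le N-|f|/18+1$, and summing over $f$ gives the required bound.

\emph{Case $|f|<\delta d$.} For $x\in(b,b+d/10)$ we have $x\in\Omega$ and $x+e\in\Omega^+$. Let $x^+$ be $x+e$ if this lies in $\Omega$, and $F-x-e$ otherwise. We have $x^+=x$ for at most one $x$. For the other $x$, the implication $x\in H\Rightarrow x+e\in H$ excludes one of the four possibilities for $H\cap\{x,x^+\}$. These pairs form a graph of maximum degree at most $3$ with at least $d/20-2$ edges, so we can find at least $d/200$ disjoint pairs. The number of choices is at most $2^{N+\delta d+1}(3/4)^{d/200}\le2^{N-\delta d+1}$, which suffices.

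\emph{Case $f\ge\delta d$.} Put $U=(b,b+f)$ and $\Gamma(x)=\{x+b_1,\dots,x+b_j\}$ for $x\in U$. The set $U$ and all the $\Gamma(x)$ lie in $\Omega^+$, and $|\Gamma(U)|\le d$. Build $S\subseteq H\cap U$ by adding, as long as possible, an element which enlarges $\Gamma(S)$ by more than $\sqrt j$. Then $|S|\le d/\sqrt j$, and $H\cap U$ is contained in
$$U_S=\{x\in U\mid|\Gamma(x)\setminus\Gamma(S)|\le\sqrt j\}.$$
An integer lies in at most $j$ sets $\Gamma(x)$, so $|\Gamma(S)|\ge(1-j^{-1/2})|U_S|$.

Now $U\setminus U_S$ consists of gaps and $\Gamma(S)\subseteq H$. Thus $S$ decides the membership of at least $(1-j^{-1/2})(f-1)$ integers of $\Omega^+$, and hence of at least $(1-j^{-1/2})(f-1)/(\nu-1)$ integers of $\Omega$. If $j$ is large, at most $N-f/7+2$ integers of $\Omega$ remain undecided, and there are at most $2^{\delta d/14}$ possible sets $S$. This leaves at most $2^{N-\delta d/14+2}$ choices.
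\end{proof}

From now on $k$ is a large integer and
$$r=\lceil4\log_2k\rceil.$$
The following are special cases of Janson's inequality and the Lov\'asz local lemma.

\begin{lem}\label{tools}
\begin{enumerate}[\rm(1)]
\item Let $S_1,S_2,\dots$ be finitely many finite sets of integers. Suppose that the integers in their union are gaps independently, each with probability $q\le\frac12$. Assume that each $S_i$ meets at most $k^3$ others, and that for $i\ne j$ one of $S_i\setminus S_j$ and $S_j\setminus S_i$ has at least $r$ elements. Then
$$\PP(\text{every $S_i$ meets $H$})\le\exp\Big(-(1-\tfrac1k)\sum_iq^{|S_i|}\Big).$$
\item Consider finitely many events with probabilities $p_i$, each determined by some variables of an independent family. Assume that for each event, the events sharing a variable with it, itself included, have total probability at most $k^{-2}$. Then the probability that none occurs is at least $\exp(-(1+\frac1k)\sum_ip_i)$.
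\end{enumerate}
\end{lem}

\begin{proof}
(1) By \cite[Theorem 8.1.1]{AS}, the probability is at most $\exp(-\sum_iq^{|S_i|}+\Delta)$, where $\Delta$ is the sum of $q^{|S_i\cup S_j|}$ over the unordered intersecting pairs. We have $\Delta\le k^3q^r\sum_iq^{|S_i|}$.

(2) By \cite[Lemma 5.1.1]{AS}, the probability is at least $\prod_i(1-x_i)$ whenever $0\le x_i<1$ and $p_i\le x_i\prod_j(1-x_j)$ for all $i$, the product running over the events sharing a variable with the $i$-th. Take $x_i=(1+\frac1{2k})p_i$.
\end{proof}

\section{Proof of the upper bounds}

Proposition \ref{tail} allows us to work with the following random semigroups.

\begin{setting}\label{model}
Let $e$ be large, and let $0\le\ell\le C_0\log e$ be an integer, with $C_0$ fixed. Let $H$ be a random numerical semigroup of multiplicity $e$, with fixed Frobenius number $F$, of one of two kinds.
\begin{enumerate}[\rm(I)]
\item We have $2e-1\le F\le2e+\ell$, and $H$ is fixed outside $W=(e+\ell,2e-1-\ell)$. The integers of $W$ are gaps independently with probability $q\in[\frac13,\frac12]$.
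\item We have $3e-1\le F\le3e+\ell$, and $H$ is symmetric and fixed outside $W=(e+\ell,F-e-\ell)$. The gap in each pair $\{x,F-x\}\subseteq W$ is chosen by an independent fair coin. Here we put $q=\frac12$.
\end{enumerate}
\end{setting}

\noindent
If one choice on $W$ gives a semigroup, then all do. Indeed, a sum of $\nu$ positive elements, one of them in $W$, exceeds $F$, where $\nu=2$ in (I) and $\nu=3$ in (II). In both cases an exceptional $E$ has $2e-1\le L\le2e+\ell$ by Proposition \ref{nec}.

\begin{prop}\label{upper}
Fix $0<\varepsilon<\frac12$ and put $k=\lfloor(\frac12-\varepsilon)\log_{1/q}e\rfloor$. The following hold uniformly in Setting \ref{model} as $e\to\infty$.
\begin{enumerate}[\rm(1)]
\item The probability that there is an exceptional ideal with at most $k$ generators is at most $\exp(-k^3)$.
\item The probability that $H$ is exceptional is at most $q^k\exp(o(k))$.
\end{enumerate}
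\end{prop}

\begin{proof}[Proof of assertion (1)]
Put $T_j=k^6q^{-j}$. We have $T_{2k}=o(e)$ and $\ell=O(k)$. Let $A$ be a set of non-negative integers containing $0$. Say that an integer $y\ge0$ \emph{escapes} $A$ if
$$y-a>\ell\quad\text{and}\quad e+y-a\notin H\qquad\text{for all $a\in A$ with $a\le y$.}$$
Suppose that $E$ is exceptional and $y$ escapes $G$. Then $e+y>L-e\ge\max G$, and so $e+y\notin G+H$. Proposition \ref{nec}\,(4) gives
\begin{equation}\tag{$\sharp$}
y\ge\max G\quad\text{and}\quad L-e-y\in G'.
\end{equation}

Let $\calA$ be the event that for every $j\le2k$ and every such $A$ with $|A|\le j$, some $y\le T_j$ escapes $A$. Only $A\cap[0,T_j]$ matters, so there are $\exp(O(k^2))$ pairs $(j,A)$ to consider. Fix one. At least $T_j/2$ integers $y\in[0,T_j]$ lie outside $A+[0,\ell]$. Among them we can select at least $T_j/(8k^2)$, no two of which differ by an element of $A-A$. These escape $A$ independently, each with probability at least $q^j$. So none escapes with probability at most $\exp(-k^4/8)$. Hence $\calA$ fails with probability at most $\exp(-k^3)$.

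Suppose that $\calA$ occurs and that $E$ is exceptional with $|G|\le k$. Choose $0\ne g\in G$, and let $y$ escape $G\cup(g+G)$. Then $y$ escapes $G$, so $y\ge g$ by $(\sharp)$, and $y-g$ escapes $G$ as well. By $(\sharp)$, both $g'=L-e-y$ and $g'+g$ lie in $G'$. The equality $g+g'=0+(g'+g)$ contradicts Proposition \ref{nec}\,(1).
\end{proof}

\begin{proof}[Proof of assertion (2)]
Let $\calQ$ be the family of sets $A=\{0=a_1<\dots<a_k\}$ with $a_{j+1}\le T_j$ for $1\le j<k$. Let $L\in[2e-1,2e+\ell]$, and let $A,B\in\calQ$ satisfy $|A+B|=k^2$. Denote by $\calB(L,A,B)$ the event that $L-A-B$ consists of gaps, no $y<\max A$ escapes $A$, and no $y<\max B$ escapes $B$.

Suppose that $\calA$ occurs and $E$ is exceptional. Then $|G|,|G'|>k$. Let $A$ and $B$ consist of the $k$ smallest elements of $G$ and $G'$. An integer $y<a_{j+1}$ escaping $A_j$ would escape $G$, contrary to $(\sharp)$. Hence $a_{j+1}\le T_j$. The same applies to $B$, and $\calB(L,A,B)$ occurs. It remains to bound the sum of the probabilities of these events.

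Call a finite set $Z$ \emph{sparse} if $|Z\cap(Z+v)|\le|Z|-r$ for all $v\ne0$. Put $s_0=\lceil k^{2/3}\rceil$ and $\ell'=2\ell+2$. For $A\in\calQ$, let $s(A)$ be the least $s\in[s_0,k]$ such that $A_j$ is sparse for all $s\le j<k$. We set
$$\lambda(A)=\sum_{j=s(A)}^{k-1}(a_{j+1}-a_j)q^j,\qquad\varphi(A)=\min\Big(\tfrac12|A\cap[0,\ell')|^2,\ \ell'\Big),$$
and $w(A)=q^{-\varphi(A)}\exp(-(1-\frac1k)\lambda(A))$.

\begin{claim}
$\PP(\calB(L,A,B))\le3q^{k^2}w(A)w(B)$.
\end{claim}

At most $\varphi(A)+\varphi(B)$ of the sums $a+b$ are less than $\ell'$. For the others, the integers $L-a-b=2e-o(e)$ belong to $W$ and are gaps independently. They are all gaps with probability at most $q^{k^2-\varphi(A)-\varphi(B)}$. Condition on this, which fixes at most $2k^2$ integers of $W$.

Consider the sets $e+y-A_j$ for $s(A)\le j<k$ and $a_j\le y<a_{j+1}$, together with the corresponding sets for $B$. Discard those containing a fixed integer or an integer outside $W$. Only $O(k^3)$ sets are discarded, and each has at least $s_0$ elements. So the sum of $q^{|S|}$ over the remaining sets $S$ is at least $\lambda(A)+\lambda(B)-1$. If $\calB(L,A,B)$ occurs, every remaining set meets $H$.

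Each set meets at most $2k^2$ others. Of two sets coming from $A$, one has at least $r$ elements outside the other, by sparseness; the same holds for $B$. A set from $A$ and a set from $B$ share at most one element, since $|A+B|=k^2$. Claim 1 follows from Lemma \ref{tools}\,(1).

\begin{claim}
$\sum_{A\in\calQ}w(A)\le q^{-\binom k2}\exp(o(k))$.
\end{claim}

Since $s_0^2/2\ge\ell'$, the number $\varphi(A)$ depends only on $A_{s_0}$. Fix $s=s(A)$ and $A_s$. As $\sum_{i\ge1}\exp(-ix)\le1/x$ for $x>0$, the sum of $\exp(-(1-\frac1k)\lambda(A))$ over the remaining elements is at most
$$\prod_{j=s}^{k-1}\frac{q^{-j}}{1-1/k}\le4q^{\binom s2-\binom k2}.$$
So it suffices to show, for each $s$, that the sum of $q^{-\varphi(A)}$ over the possible $A_s$ is at most $q^{-\binom s2}\exp(o(k))$.

Let $s=s_0$. The number of sets $A_{s_0}$ with exactly $u$ elements below $\ell'$ is at most
$$(\ell')^u\prod_{j=u}^{s_0-1}T_j\le k^{6s_0}q^{\binom u2-\binom{s_0}2},$$
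and for these sets $\varphi(A)\le u^2/2$. Summing over $u\le s_0$ gives the bound.

Let $s>s_0$. Then $A_{s-1}$ is not sparse, so it is a union of fewer than $r$ arithmetic progressions with a common difference. Since $\log T_s=O(s)$, there are $\exp(O(s\log k))$ possible sets $A_s$. Moreover $\varphi(A)=O(k)$, and $s\log k+k=o(s^2)$. This proves Claim 2.

By the two claims, the sum of the probabilities of the events $\calB(L,A,B)$ is at most $3(\ell+2)q^{k^2-2\binom k2}\exp(o(k))=q^k\exp(o(k))$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{gens}]
Let $C\ge1$. By Proposition \ref{tail} we can choose $\ell=O(\log F)$ so that the members of $\calS_\nu(F)$ with $F-\nu e>\ell$ have proportion $O(F^{-C})$. Those with $F-\nu e\le-2$ are not exceptional. For the others $e\sim F/\nu$, and conditioning on $e$ and on $H\setminus W$ puts us in Setting \ref{model} with $q=\frac12$. Apply Proposition \ref{upper} with $\varepsilon$ arbitrarily small.
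\end{proof}

\begin{proof}[Proof of Corollary \ref{genus}]
Choose $H$ uniformly among the semigroups of genus $g$. By \cite[Proposition 16]{KY}, $e/g$ converges in probability to $(5+\sqrt5)/10$. By a theorem of Singhal (see \cite[Section 1]{KS}), for each $\eta>0$ there is $M$ such that $\PP(|F-2e|>M)<\eta$ for all $g$. With Theorem \ref{shallow}, we may therefore assume $2e-1\le F\le2e+\ell$ for $\ell=\lceil\log e\rceil$.

Condition on $e$ and $H\setminus W$, with $W$ as in (I). The gaps in $W$ then form a uniformly random subset of a fixed size $q|W|$. We may assume $q\in[\frac13,\frac12]$, because $q$ converges in probability to $(3-\sqrt5)/2$. This distribution is (I) conditioned on the number of gaps in $W$ being equal to its mean, an event of probability at least a constant times $e^{-1/2}$.

The events $\calA$ and $\calB(L,A,B)$ all depend on one set of $o(e)$ integers. Given any outcome on that set, the probability of the conditioning event is $O(e^{-1/2})$. So conditioning multiplies the bound of Proposition \ref{upper}\,(2) by at most a constant.
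\end{proof}

\section{Proof of the lower bound}

We now construct exceptional ideals by the second moment method. Fix $0<\varepsilon<\frac14$ and put
$$k=\lceil(\tfrac12+\varepsilon)\log_2F\rceil,\qquad n=\lceil(\log_2k)^2\rceil,\qquad P=n^6.$$
Call a quantity \emph{negligible} if it is $O(k^{-C})$ for every $C$. For instance, $2^{-n/2}$ and $F4^{-k}$ are negligible.

Choose $d\in(12P,12P+3]$ with $d\equiv F\pmod\nu$, and put $e=(F-d)/\nu$. Let $\calT$ be the set of $H\in\calS_\nu(F)$ with the following two properties.
\begin{enumerate}[\rm(i)]
\item $H\cap[0,e+d]=\{0\}\cup[e,e+4P]$.
\item The gaps $\ge2e$ are $F$ and, if $\nu=3$, the integers in $[F-e-4P,F-e]$.
\end{enumerate}
Since $d>12P$, every choice on $(e+d,2e)$, subject to symmetry if $\nu=3$, gives a member of $\calT$. Hence $|\calT|=2^{N-O(P)}$, and Proposition \ref{tail} shows $|\calT|/|\calS_\nu(F)|\ge2^{-o(k)}$. In this section $H$ is uniformly random in $\calT$, so it is determined by independent fair coins.

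A pair $(A,B)$ of finite sets containing $0$ is \emph{generic} if a sum $a+a'+b$ determines $b\in B$ and the unordered pair $a,a'\in A$, and the same holds with $A$ and $B$ exchanged. The following assertions, and their mirror images, are immediate from the definition.

\begin{fact}\label{generic}
Let $(A,B)$ be generic.
\begin{enumerate}[\rm(1)]
\item $|A+B|=|A||B|$, and $|A\cap(A+v)|\le1$ for $v\ne0$.
\item If $u\notin A$, then $|(u+B)\cap(A+B)|\le1$.
\item The pair $(A\cup\{u\},B)$ is generic for all but $O((|A|+|B|)^5)$ integers $u$.
\end{enumerate}
\end{fact}

Using (3), fix a generic pair $(A^\circ,B^\circ)$ of $n$-element sets whose $i$-th elements lie in $[(i-1)P,iP)$. We call these sets the \emph{seeds}. Let $\calP$ be the set of generic pairs $(A,B)$ of $k$-element sets with $A_n=A^\circ$, $B_n=B^\circ$, and
$$a_{j+1}-a_j,\ b_{j+1}-b_j\in[2^j/k,\ k2^j]\qquad(n\le j<k).$$
Then $a_j,b_j\le k2^j$ for all $j$. For a set $A\subseteq[0,e)$ beginning with a seed, and for $x\ge e$, we put
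$$A[x]=(x-A)\cap[e,\infty),\qquad\Lambda(A)=\sum_{j=n}^{|A|-1}(a_{j+1}-a_j)2^{-j}=\sum_{e+a_n\le x<e+\max A}2^{-|A[x]|}.$$
Thus $x\in A+H$ if and only if $A[x]$ meets $H$. If $x<e+nP$, this always holds, since $A[x]$ meets $[e,e+2P)$.

For $(A,B)\in\calP$, let $\calB(A,B)$ be the event that $2e-1-A-B$ consists of gaps, $[e,e+a_k)\subseteq A+H$, and $[e,e+b_k)\subseteq B+H$. Let $X$ be the number of these events which occur. Let $\calE$ be the event that $R$ has an exceptional ideal with $k$ generators.

\begin{lem}\label{first}
$\EE(X\mathbf 1_\calE)\ge2^{-k-o(k)}$.
\end{lem}

\begin{proof}
Let $(A,B)\in\calP$. Prolong $B$ to a set $\widehat B=\{b_1<\dots<b_{4k}\}$ such that $(A,\widehat B)$ is generic and $b_{j+1}-b_j\in[2^k/k,k2^k]$ for $k\le j<4k$. Then $b_{4k}\le4k^22^k=o(F)$. Condition on the event, of probability $2^{-4k^2}$, that $2e-1-A-\widehat B$ consists of gaps.

Call an integer $\ge e$ \emph{closed} if it is now certainly a gap. The closed integers are those of $2e-1-A-\widehat B$ and of at most three intervals of length $O(P)$. A subset of $[e,\infty)$ with $i$ elements that are not closed consists of gaps with probability at most $2^{-i}$. An interval of length $P$ contains at most two elements of $A$, and at most two of $\widehat B$. So Fact \ref{generic}\,(2) gives an absolute constant $c$ such that
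\begin{equation}\tag{$\flat$}
\begin{split}
&\text{$A[x]$ has at most $c$ closed elements unless $x\in2e-1-\widehat B$,}\\
&\text{$\widehat B[x]$ has at most $c$ closed elements unless $x\in2e-1-A$.}
\end{split}
\end{equation}

We shall avoid six families of bad events. In the first four, the bad event is that the indicated set consists of gaps.
\begin{enumerate}[\rm(B1)]
\item $A[x]$, for $x\in[e+nP,e+a_k)\cup[2e,F]$.
\item $\widehat B[x]$, for $x\in[e+nP,F]\setminus(2e-1-A)$.
\item $A[2e-1-u]$, for $u\in(b_k,b_{4k})\setminus\widehat B$.
\item $A[x]\cup A[x']$, for $x<x'$ in $[e+a_k,2e)$ with $x'-x\in A-A$.
\end{enumerate}
Each event in (B1)--(B3) has probability at most $2^{c-n}$. Only $k^{O(1)}$ of their sets contain a closed integer. For $x\ge2e$, the set $A[x]$ contains $x$, which is either closed or certainly in $H$. Therefore the total probability of (B1)--(B3) is at most
$$\Lambda(A)+\Lambda(\widehat B)+2^{-k}(b_{4k}-b_k)$$
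plus a negligible quantity.

In (B4), the integers $x$ and $x'$ cannot both lie in $2e-1-\widehat B$, by Fact \ref{generic}\,(1). If one does, the probability is at most $2^{c-k}$, and there are $O(k^3)$ such pairs. If neither does, the set has at least $2k-1$ elements, so the probability is $O(4^{-k})$; there are at most $Fk^2$ such pairs. Thus (B4) has negligible total probability.

We turn to the graphs $Y_z=Y_z(A,\widehat B)$, where $z=e+\tau$ and $\tau\ge0$. An edge $(a,b)$ satisfies $a+b\le\tau$. Suppose that $\tau<nP$. If $i\ge2$ and $a_i\le\tau$, there is $b\in B^\circ$ with $z-a_i-b\in[e,e+2P)$. Then $z-a_{i-1}-b\in[e,e+4P)$, so $b$ is adjacent to both $a_i$ and $a_{i-1}$. Hence all edges lie in one component. The same is true if $z=2e-1$, when there are no edges, and if $z>2F$, when the graph is complete bipartite.

Let $z$ take any other value. Call $a\in A$ \emph{blocked} if $z-a\in2e-1-A$, and call $b\in\widehat B$ \emph{blocked} if $z-b\in2e-1-\widehat B$. Blocked vertices are isolated, and there is at most one on each side. The \emph{core} is the set of unblocked vertices $\le\tau/2$. Every edge has an endpoint in the core. If $J=J(\tau)$ is the size of the smaller side of the core, then
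$$J\ge n/2-2\quad\text{and}\quad J\ge\min(k,\log_2(\tau/k))-3.$$
It follows that $\sum_\tau4^{-J(\tau)}$ is negligible; split the sum at $\tau=k2^{n/2}$. We add the following bad events for each such $z$.
\begin{enumerate}
\item[(B5)] For a set $S$ of at least two and at most half of the core vertices: no edge joins $S$ to the rest of the core.
\item[(B6)] For a core vertex $v$ and an unblocked vertex $w>\tau/2$ on the other side, with $v+w\le\tau$: the vertex $v$ has no neighbor in the core, and $w$ has no neighbor other than $v$.
\end{enumerate}
If two components contain edges, consider such a component with the fewest core vertices. It gives (B5) if it has at least two core vertices, and (B6) if it has only one.

In (B5), let the sides of the core have sizes $p,p'$, and let $S$ meet them in $\alpha,\beta$ vertices. Put $i=\alpha+\beta$. The number of pairs required to be non-adjacent is
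$$\alpha(p'-\beta)+\beta(p-\alpha)\ge\max(iJ/2,\ i(J-i)).$$
The second bound is clear, and so is the first if $\alpha\le p/2$ and $\beta\le p'/2$. Otherwise $(\alpha-p/2)(\beta-p'/2)\le0$, and the left side is at least $pp'/2\ge iJ/2$. These pairs give distinct integers $z-a-b\ge e$, of which at most $ci$ are closed by $(\flat)$. There are at most $(5k)^i$ sets $S$ of size $i$. Summing over $i\ge2$ gives $k^{O(1)}4^{-J}$, so (B5) has negligible total probability.

In (B6), suppose that $w\in\widehat B$; the other case is the same. By $(\flat)$ the probability is $O(2^{-J-|A[z-w]|})$. For fixed $v,w$ we have $0\le\tau-w<b_{4k}$, and $\sum_{0\le y<b_{4k}}2^{-|A[e+y]|}=O(k^2)$. So the total probability of (B6) is at most $k^{O(1)}2^{-n/2}$, which is negligible.

Each bad event involves $O(k^2)$ coins, and each coin is involved in $O(k)$ events of (B1)--(B3). Hence Lemma \ref{tools}\,(2) applies. The probability that the conditioning event occurs and no bad event does is at least
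\begin{equation}\tag{$\natural$}
2^{-4k^2}\exp\Big(-(1+\tfrac1k)\big(\Lambda(A)+\Lambda(\widehat B)+2^{-k}(b_{4k}-b_k)+1\big)\Big).
\end{equation}
In that case $\calB(A,B)$ occurs. Moreover $(A,\widehat B)$ satisfies conditions (a), (b), (c), (d) of Lemma \ref{suff}, by the absence of (B1), (B4), (B2), and (B5)--(B6), respectively. So $\calE$ occurs. The absence of (B3) shows that $\widehat B\setminus B$ consists of the $3k$ smallest integers $u>b_k$ with $2e-1-u\notin A+H$. Thus, for fixed $(A,B)$, different prolongations give disjoint events. Consequently $\EE(X\mathbf 1_\calE)$ is at least the sum of $(\natural)$ over all $(A,\widehat B)$.

We sum over the consecutive differences one at a time. Genericity excludes $O(k^5)$ values at each step, which is negligible relative to $2^n$. For $n\le j<k$, each of $a_{j+1}-a_j$ and $b_{j+1}-b_j$ contributes a factor of at least $(1-O(1/k))2^j$. For $k\le j<4k$, the difference $b_{j+1}-b_j$ contributes at least $(1-O(1/k))2^k/(1+2^{k-j})$. The sum is therefore at least a positive constant times
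$$2^{-4k^2}\cdot2^{k(k-1)-n(n-1)}\cdot2^{3k^2}=2^{-k-n(n-1)}.$$
Since $n^2=o(k)$, the lemma follows.
\end{proof}

\begin{lem}\label{second}
$\EE(X^2)\le2^{-k+o(k)}$.
\end{lem}

\begin{proof}
Fix $(A,B)\in\calP$ and put $S=A+B$. Build a second pair $(A^*,B^*)\in\calP$ from the seeds in rounds $j=n,\dots,k-1$. In round $j$, choose $a^*_{j+1}$ and then $b^*_{j+1}$.

Call a newly chosen $a^*$ \emph{old} if $a^*\in A$. Call it \emph{ordinary} if $a^*+b\notin S$ for every $b$ which lies in $B$ or is already in $B^*$. Otherwise call it \emph{special}; at each step there are at most $2k^3$ special values. Use the same terms for $b^*$, with the sides exchanged. Let $m$ and $m'$ be the current numbers of ordinary elements of $A^*$ and $B^*$. A round is \emph{early}, \emph{middle} or \emph{late} according as neither, exactly one, or both of $m,m'$ are at least $r$ at its start.

Give each chosen element the weight $2^{-i}$, where $i$ is the number of sums outside $S$ which it forms with the elements already present on the other side. In round $j$ these weights satisfy the following.
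\begin{itemize}
\item An ordinary $a^*$ has weight $2^{-j}$, and an ordinary $b^*$ has weight $2^{-j-1}$.
\item An old $a^*$ has weight at most $2^{-m'}$, and an old $b^*$ at most $2^{-m}$.
\item A special element has weight at most $2^{1-n}$, by Fact \ref{generic}\,(2) applied to its sums with the opposite seed.
\end{itemize}
In a late round, multiply the weight of $a^*_{j+1}$ further by $\exp(-(1-\frac1k)(a^*_{j+1}-a^*_j)2^{-j})$, and do likewise for $b^*_{j+1}$. Let $\omega(A^*,B^*)$ be the product of all the weights.

\begin{claim}
$\PP(\calB(A,B)\cap\calB(A^*,B^*))\le3\cdot2^{-k^2}\exp\big(-(1-\frac1k)(\Lambda(A)+\Lambda(B))\big)\,\omega(A^*,B^*)$.
\end{claim}

The required gaps near $2e$ occur with probability $2^{-k^2-|(A^*+B^*)\setminus S|}$. Condition on them. We apply Lemma \ref{tools}\,(1) to the sets $A[x]$ with $e+a_n\le x<e+a_k$, the sets $A^*[x]$ with $e+a^*_j\le x<e+a^*_{j+1}$ for late rounds $j$, and the corresponding sets for $B$ and $B^*$. Discard the $k^{O(1)}$ sets containing an integer whose membership is already decided. This changes the exponent negligibly. Each set meets at most $4k^2$ others.

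Consider two of the sets, $Z[x]$ and $Z'[x']$. If $Z$ and $Z'$ have different seeds, or if $x\ne x'$, then by Fact \ref{generic}\,(1) at most one of the $n$ elements of $Z[x]$ coming from its seed lies in $Z'[x']$. Otherwise the sets are $A[x]$ and $A^*[x]$, or $B[x]$ and $B^*[x]$. The ordinary elements then give at least $r$ members of the second outside the first. So Lemma \ref{tools}\,(1) applies and proves Claim 3.

\begin{claim}
$\sum_{(A^*,B^*)}\omega(A^*,B^*)\le k^{O(r)}$.
\end{claim}

Fix the rounds at which the three phases end; there are at most $k^2$ possibilities. At any step the ordinary choices have total weight at most $k$, the old choices at most $k$, and the special choices a negligible total weight.

Suppose that the early rounds produce sets of size $j$ and use $s$ special elements. Each side then has at most $r$ ordinary elements. The old elements of $A^*_j$, together with the seed, form a subset of $A\cap[0,k2^j]$ of size at least $j-r-s$. The set $A\cap[0,k2^j]$ has at most $j+2\log_2k+1$ elements, so there are $k^{O(r+s)}$ such subsets. The same holds for $B^*_j$. There are also $k^{O(r+s)}$ choices for the positions of the ordinary and special elements and for the special values. Hence the early rounds have total weight at most $\sum_{s\ge0}k^{O(r+s)}2^{(1-n)s}=k^{O(r)}$.

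In a middle round, consider the side with fewer than $r$ ordinary elements. Its old and special choices have total weight at most $2k^{-3}$. So the round has total weight at most $1$ if this side does not receive an ordinary element, and at most $3k^2$ if it does. The latter happens at most $r$ times. The middle rounds therefore contribute a factor $k^{O(r)}$.

A late round has total weight at most $(1+O(1/k))(\frac12+O(1/k))\le1$. This proves Claim 4.

Summing geometric series as in Claim 2, we get
$$\sum_{(A,B)\in\calP}\exp\big(-(1-\tfrac1k)(\Lambda(A)+\Lambda(B))\big)\le16\cdot2^{k(k-1)}.$$
Claims 3 and 4 now give $\EE(X^2)\le2^{-k}k^{O(\log k)}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{gens}]
By the Cauchy--Schwarz inequality and Lemmas \ref{first} and \ref{second},
$$\PP(\calE)\ge\frac{\EE(X\mathbf 1_\calE)^2}{\EE(X^2)}\ge2^{-k-o(k)}.$$
Since $|\calT|/|\calS_\nu(F)|\ge2^{-o(k)}$, a proportion at least $F^{-1/2-\varepsilon-o(1)}$ of $\calS_\nu(F)$ has an exceptional ideal with $\lceil(\frac12+\varepsilon)\log_2F\rceil$ generators. As $\varepsilon$ is arbitrarily small, both theorems follow.
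\end{proof}

\section{Examples}

We finish by reading two known counterexamples in the terms of Section 2.

\begin{ex}[{\cite[Example 7.3]{GTTT}}]
Let $H=\langle9,10,11,12,15\rangle$. Its gaps above $e=9$ are $13,14,16,17$. For $A=\{0,1\}$ and $B=\{0,3\}$ we have $D=\{14,17\}$, and Lemma \ref{suff} recovers the exceptional ideal $(1,t)$. Here $F=17=2e-1$, so the first bound in Theorem \ref{shallow} is best possible.
\end{ex}

\begin{ex}[\cite{P}]
Pham's symmetric semigroup has $e=56$ and $F=181=3e+13$. For the exceptional ideal $(1,t^{14})$ we have
$$G=\{0,14\},\qquad G'=\{0,1,2,7,8,17,19,20,23,25,26,27\},\qquad L=125.$$
Thus the bound $L\le F-e$ of Proposition \ref{nec} is attained. By Theorems \ref{main} and \ref{gens}, almost no exceptional symmetric semigroup has a two-generated exceptional ideal, as this one does.
\end{ex}

\end{document}
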